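\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{org}{Organization of the article}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\setcounter{tocdepth}{1}

\title[Sharp stability for complex Monge-Amp\`ere equations]{Sharp stability in the variational approach to complex Monge-Amp\`ere equations}
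\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Berman, Boucksom, Guedj and Zeriahi, the Monge-Amp\`ere equation attached to a measure of finite energy is solved, in any big class, by the unique maximizer of a concave functional. We prove that this functional decreases at least quadratically in the $d_1$-distance near its maximizer. More generally we find the optimal exponents in the estimates of mixed Monge-Amp\`ere integrals by Aubin's $I$-functional. In particular the exponent $2^{1-n}$ in B\l ocki's inequality can be replaced by $1/n$, and by nothing larger. We also show that the inverse of the Monge-Amp\`ere operator is H\"older continuous for the total variation norm, with the optimal exponent $1/n$, at every non-pluripolar measure.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A variational characterization of the solution of an equation raises a natural question: how close to the solution is a function that almost achieves the extremum? For degenerate complex Monge-Amp\`ere equations the available answers involve H\"older exponents that decay exponentially with the dimension. The purpose of this article is to determine the correct exponents.

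\subsection{Measures of finite energy}

\subsubsection{Previous results}
Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed $(1,1)$-form whose class is big, of volume $1$. For $\f\in\PSH(X,\theta)$ we write $\theta_\f=\theta+dd^c\f$, and $\MA(\f)=\langle\theta_\f^n\rangle$ for the non-pluripolar Monge-Amp\`ere measure. Let $V_\theta$ be the largest non-positive $\theta$-psh function, $E$ the Aubin-Mabuchi energy, $\cE^1(X,\theta)=\{E>-\infty\}$, and $\cT^1(X,\theta)$ the corresponding set of currents. A probability measure $\mu$ gives rise to
$$
F_\mu(\theta_\f)=E(\f)-\int(\f-V_\theta)\,d\mu,\qquad E^*(\mu)=\sup_{\cT^1(X,\theta)}F_\mu .
$$
The main theorem of Berman, Boucksom, Guedj and Zeriahi \cite{BBGZ} asserts that $E^*(\mu)<+\infty$ exactly when $\mu=\langle T_\mu^n\rangle$ for some $T_\mu\in\cT^1(X,\theta)$. This current is then the only maximizer of $F_\mu$, and all maximizing sequences converge to it.

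Quantitative forms of this uniqueness go back to B\l ocki \cite{Blo03}. He proved that uniformly bounded $\omega$-psh functions satisfy
\begin{equation}\label{equ:blocki}
\int_Xd(\f-\p)\wedge d^c(\f-\p)\wedge\omega^{n-1}\le C\,I(\f,\p)^{2^{1-n}},
\end{equation}
where $I(\f,\p)=\int(\f-\p)(\MA(\p)-\MA(\f))$. When $\mu=\MA(\f)$, this last quantity is comparable to the deficit $E^*(\mu)-F_\mu(\theta_\p)$. B\l ocki's proof applies the Cauchy-Schwarz inequality repeatedly, and each application halves the exponent. The same scheme underlies the stability estimate in energy of \cite{GZ12}, the study of the strong topology in \cite{BBEGZ,BJ23}, and the weighted estimates of Do and Vu \cite{DV22,DV25}. To our knowledge, the resulting exponents of order $2^{-n}$ are the best that have been obtained for general potentials of finite energy, or even for bounded ones.

\subsubsection{The sharp variational principle}
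We endow $\cT^1(X,\theta)$ with Darvas' metric $d_1$ \cite{Dar15,DDL18b}, potentials being normalized by $E=0$. The geometry of $(X,\theta)$ will enter only through a constant $A>0$, fixed once and for all, such that
\begin{equation}\label{equ:A}
\sup_X\f\le\int_X(\f-V_\theta)\MA(V_\theta)+A\quad\text{for all }\f\in\PSH(X,\theta).
\end{equation}

\begin{thmA}
There is a constant $c_n>0$ depending only on $n$ such that, for every probability measure $\mu$ of finite energy and every $T\in\cT^1(X,\theta)$,
$$
F_\mu(T)\le E^*(\mu)-c_n\,\frac{d_1(T,T_\mu)^2}{A+E^*(\mu)+d_1(T,T_\mu)}.
$$
\end{thmA}

Thus $F_\mu$ behaves near its maximizer like a non-degenerate quadratic form, however singular $\mu$ may be. The infinitesimal version is a Poincar\'e inequality for K\"ahler metrics whose constant depends only on their energy (Corollary~\ref{cor:poincare}). Theorem A can be seen as a complex counterpart of the strong convexity of the Kantorovich functional, found by Delalande and M\'erigot \cite{DM23} after Berman \cite{Ber21} had applied (\ref{equ:blocki}) to optimal transport. Their argument relies on the Brascamp-Lieb inequality for Legendre transforms of convex functions, and ours is different.

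\subsubsection{Mixed Monge-Amp\`ere integrals}
We deduce Theorem A from the first member of a scale of inequalities. Below, $J$ is Aubin's functional.

\begin{thmB}
Let $\f,\p,\tau_1,\dots,\tau_k\in\cE^1(X,\theta)$ with $E(\f)=E(\p)$, and assume that $A+J\le M$ at each of these functions. Set $u=\f-\p$ and $\Theta=\theta_{\tau_1}\wedge\dots\wedge\theta_{\tau_k}$.
\begin{enumerate}
\item[(i)] If $1\le k\le n$, then
$$
\int_X|u|\,\langle\Theta\wedge(\theta_\f+\theta_\p)^{n-k}\rangle\le C_n\,I(\f,\p)^{\frac1{k+1}}M^{\frac k{k+1}}.
$$
\item[(ii)] If $0\le k\le n-1$ and all the functions have minimal singularities, then
$$
\int_{\Omega}du\wedge d^cu\wedge\Theta\wedge(\theta_\f+\theta_\p)^{n-1-k}\le C_n\,I(\f,\p)^{\frac1{k+1}}M^{\frac k{k+1}},
$$
where $\Omega$ is the ample locus of $\theta$.
\end{enumerate}
The constant $C_n$ depends only on $n$. In particular (\ref{equ:blocki}) holds with the exponent $1/n$.
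\end{thmB}

The proof has two steps. First, the maximality of $F_\mu$ at $\f$, tested on $\max(\chi,\p)$, bounds the integral of $(\chi-\p)_+$ against $\MA(\chi)-\mu$ by the deficit of $\p$. Second, we construct $\chi\le\f$, at distance of order $\e$ from $\f$, whose Monge-Amp\`ere measure exceeds $\mu$ on $\{\p<\f\}$ by a term of order $\e^k$. This is possible as soon as that set carries at most half of the mass of $\mu$. The idea of solving an auxiliary equation in which the measure is increased on such a set is due to Ko\l odziej \cite{Kol03}, and was developed in \cite{Din09b,DZ10}.

\subsection{The case of an arbitrary measure}
Every non-pluripolar probability measure $\mu$ is equal to $\MA(\f_\mu)$ for a unique $\f_\mu\in\PSH(X,\theta)$ with $\int\f_\mu\,\omega^n=0$ \cite{GZ07,Din09b,BEGZ}. For measures with $L^p$ density, $p>1$, the dependence on $\mu$ is well understood \cite{Kol03,DZ10,GLZ18}, and \cite{DZZ26} covers densities satisfying Ko\l odziej's condition. For general measures, Do and Vu \cite[Theorem 1.2]{DV22} obtained a modulus of continuity with respect to the total variation $\|\mu-\nu\|$. It is built from the $n$-fold iterate of the square root of a weight depending on $\mu$, and this weight may grow very slowly. Their estimate also allows the class and the singularity type to vary; see \cite{DDL21,PSWZ26} for qualitative results in that direction.

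We show that the modulus is always H\"older, with an exponent independent of $\mu$. For finite positive measures $\mu=f\lambda$ and $\nu=g\lambda$ set
$$
H(\mu,\nu)=\|f^{1/n}-g^{1/n}\|_{L^n(\lambda)}\le\|\mu-\nu\|^{1/n},
$$
which does not depend on the choice of $\lambda$. For $\f,\p\in\PSH(X,\theta)$ set
$$
\delta(\f,\p)=H(\MA(\f),\MA(\p))+\Big(\int_X2\MA(\max(\f,\p))-\MA(\f)-\MA(\p)\Big)^{1/n}.
$$
The last integral is non-negative. It measures the distance between the two singularity types, as in \cite{DV22}, and vanishes if both functions have full mass.

\begin{thmC}
Let $\f\in\PSH(X,\theta)$ with $\sup_X\f=0$, and assume that $\mu=\MA(\f)$ has mass $a>0$. Choose $m\ge0$ such that $\mu\{\f\ge V_\theta-m\}\ge a/2$. Then for every $\p\in\PSH(X,\theta)$ and $1\le p<\infty$,
$$
\inf_{c\in\R}\|\f-\p-c\|_{L^p(\omega^n)}\le C\,(1+m)\,a^{-1/n}\,\delta(\f,\p),
$$
where $C$ depends only on $X,\omega,\theta,p$. In particular, any two non-pluripolar probability measures satisfy
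$$
\|\f_\mu-\f_\nu\|_{L^p(\omega^n)}\le C_{\mu,p}\,\|\mu-\nu\|^{1/n},
$$
with a constant independent of $\nu$.
\end{thmC}

We actually prove a pointwise estimate (Theorem~\ref{thm:pointwise}). The proof uses envelopes of differences of $\theta$-psh functions, which come from \cite{DDL21}. Our bound for their Monge-Amp\`ere measure is the one used for densities in \cite[Theorem 3.2]{DZZ26}, where it is credited to C.~H.~Lu. The new points are that a median can replace the uniform a priori estimate needed there, and that a loss of mass can be accounted for.

\subsection{Optimality}

\begin{thmD}
The exponents $2$ in Theorem A, $1/(k+1)$ in both parts of Theorem B for each $k\ge1$, and $1/n$ in the last inequality of Theorem C are optimal, for every $X$ and every big class. This remains true if one only considers potentials whose difference with $V_\theta$ is uniformly bounded.
\end{thmD}

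We also show that $C_{\mu,p}$ cannot in general be chosen independent of $\mu$. No attempt is made to optimize the constants.

\begin{org}\
\begin{itemize}
\item Section~\ref{sec:prelim} lists the results from pluripotential theory that we use.
\item Section~\ref{sec:energy} recalls the energy functionals and records some linear bounds.
\item Section~\ref{sec:var} contains the proofs of Theorems A and B.
\item Section~\ref{sec:tv}, which does not depend on the previous two, proves Theorem C.
\item Section~\ref{sec:ex} constructs the examples that give Theorem D.
\end{itemize}
\end{org}

\section{Preliminary results on non-pluripolar products}\label{sec:prelim}

We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ depending only on $n$. Recall that $\sup_X\f=\sup_X(\f-V_\theta)$ for $\f\in\PSH(X,\theta)$, and that the functions normalized by $\sup_X\f=0$ form a compact subset of $L^p(\omega^n)$ for each finite $p$. A constant $A$ as in (\ref{equ:A}) exists because $\MA(V_\theta)$ has bounded density.

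\subsection{Local properties}
The measure $\MA(\f_1,\dots,\f_n)=\langle\theta_{\f_1}\wedge\dots\wedge\theta_{\f_n}\rangle$ is symmetric and multilinear in the currents, and does not charge pluripolar sets \cite[Proposition 1.4]{BEGZ}. The notation $\f^{(j)}$ means that $\f$ is repeated $j$ times.

\begin{prop}\label{prop:local}
Let $\f,\p,\f_1,\dots,\f_n\in\PSH(X,\theta)$.
\begin{enumerate}
\item[(i)] $\MA(\max(\f,\p))=\MA(\f)$ on $\{\f>\p\}$.
\item[(ii)] If $\f\le\p$, then $\MA(\f)\le\MA(\p)$ on $\{\f=\p\}$.
\item[(iii)] If $\lambda$ is a non-pluripolar positive measure and $\MA(\f_i)\ge f_i\lambda$ with $f_i\ge0$, then $\MA(\f_1,\dots,\f_n)\ge(f_1\cdots f_n)^{1/n}\lambda$.
\end{enumerate}
\end{prop}

See \cite[Proposition 1.4]{BEGZ} for (i) and \cite[Lemma 2.5]{DDL25} for (ii). Part (iii) is Dinew's inequality \cite{Din09a}, in the form of \cite[Proposition 1.11]{BEGZ}.

\subsection{Global properties}
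For a function $h$ on $X$, let $P(h)$ be the usc regularization of the supremum of all $\theta$-psh functions below $h$.

\begin{prop}\label{prop:global}
Let $\f,\p\in\PSH(X,\theta)$.
\begin{enumerate}
\item[(i)] If $\f\le\p+O(1)$, then $\int_X\MA(\f)\le\int_X\MA(\p)$.
\item[(ii)] If $\f,\p$ have full mass, then $\int_{\{\f<\p\}}\MA(\p)\le\int_{\{\f<\p\}}\MA(\f)$.
\item[(iii)] If $\f,\p$ have full mass and $\p\le\f$ a.e.\ for $\MA(\f)$, then $\p\le\f$ on $X$.
\item[(iv)] If $h$ is quasi-continuous and $P(h)\in\PSH(X,\theta)$, then $\MA(P(h))$ is carried by $\{P(h)=h\}$.
\end{enumerate}
\end{prop}

These are Witt Nystr\"om's monotonicity theorem \cite{WN19}, the comparison principle \cite[Corollary 2.3]{BEGZ}, the domination principle \cite[Proposition 3.11]{DDL18a}, and \cite[Theorem 2.2]{DDL25}.

\section{Energy functionals}\label{sec:energy}

\subsection{Basic inequalities}
The set $\cE^1=\cE^1(X,\theta)$ is convex and stable under maxima, and its elements have full mass. The functional $E$ is concave and non-decreasing, with
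$$
E(\f)=\frac1{n+1}\sum_{j=0}^n\int_X(\f-V_\theta)\MA(\f^{(j)},V_\theta^{(n-j)}).
$$
We set $J_\f(\p)=E(\f)-E(\p)+\int(\p-\f)\MA(\f)$ and $J=J_{V_\theta}$. The functional $J$ is convex and unchanged by adding constants. For $\f,\p\in\cE^1$ and $0\le t\le1$ we have
\begin{gather}
\int_X(\f-\p)\MA(\f)\le E(\f)-E(\p)\le\int_X(\f-\p)\MA(\p),\label{equ:conc}\\
\tfrac1{n+1}I(\f,\p)\le J_\f(\p)\le I(\f,\p),\label{equ:IJ}\\
I(t\f+(1-t)\p,\p)\le nt^2I(\f,\p).\label{equ:quad}
\end{gather}
These are proved in \cite[\S2.1]{BBGZ} for minimal singularities. They pass to $\cE^1$ by continuity along the approximants $\max(\f,V_\theta-j)$; see \cite[\S2]{BEGZ} and \cite[\S2]{DDL18b}. If $\sup_X\f=0$, the definitions give
\begin{equation}\label{equ:EJ}
J(\f)\le|E(\f)|\le A+J(\f),\qquad\int_X(V_\theta-\f)\MA(\f)\le(n+1)|E(\f)|.
\end{equation}
All we need to know about $d_1$ is the estimate of \cite[Theorem 3.7]{DDL18b}:
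\begin{equation}\label{equ:d1}
d_1(\f,\p)\lesssim\int_X|\f-\p|\,(\MA(\f)+\MA(\p))\lesssim d_1(\f,\p).
\end{equation}
We view $F_\mu$ as a function on $\cE^1$, and use \cite[Theorems 4.1 and 4.7]{BBGZ} in the following form.

\begin{thm}\label{thm:bbgz}
A probability measure $\mu$ satisfies $E^*(\mu)<+\infty$ if and only if $\mu=\MA(\f)$ with $\f\in\cE^1$. In that case $n^{-1}E^*(\mu)\le J(\f)\le nE^*(\mu)$, and $E^*(\mu)-F_\mu(\p)=J_\f(\p)$ for all $\p\in\cE^1$.
\end{thm}

\subsection{Linear bounds}
The next two lemmas make explicit the constants in \cite[Lemma 2.7 and Proposition 3.4]{BBGZ}.

\begin{lem}\label{lem:mixed}
Let $\f_0,\dots,\f_n\in\cE^1$ satisfy $\sup_X\f_i=0$ and $A+J(\f_i)\le M$. Then
$$
\int_X(V_\theta-\f_0)\MA(\f_1,\dots,\f_n)\lesssim M.
$$
In particular $I(\f_0,\f_1)\lesssim M$.
\end{lem}

\begin{proof}
Let $\xi$ be the average of the $\f_i$. Then $0\le V_\theta-\f_0\le(n+1)(V_\theta-\xi)$ and $\MA(\f_1,\dots,\f_n)\le(n+1)^n\MA(\xi)$. The integral is therefore $\lesssim|E(\xi)|$, and $|E(\xi)|\le M$ by concavity and (\ref{equ:EJ}).
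\end{proof}

\begin{lem}\label{lem:half}
If $\mu$ has finite energy and $\p\in\cE^1$ satisfies $\sup_X\p=0$, then
$$
\int_X(V_\theta-\p)\,d\mu\le\tfrac12|E(\p)|+A+2n(n+1)E^*(\mu).
$$
\end{lem}

\begin{proof}
Set $\p_t=t\p+(1-t)V_\theta$. By (\ref{equ:IJ}), (\ref{equ:quad}) and (\ref{equ:EJ}) we have $J(\p_t)\le n(n+1)t^2|E(\p)|$. Since $E(\p_t)\ge-tA-J(\p_t)$, we get
$$
E^*(\mu)\ge F_\mu(\p_t)\ge-tA-n(n+1)t^2|E(\p)|+t\int_X(V_\theta-\p)\,d\mu.
$$
Now take $t=1/(2n(n+1))$.
\end{proof}

\section{The quantitative variational principle}\label{sec:var}

\subsection{A comparison inequality}

\begin{lem}\label{lem:key}
For all $\f,\p,\chi\in\cE^1$ we have
$$
\int_X(\chi-\p)_+\,\big(\MA(\chi)-\MA(\f)\big)\le J_\f(\p).
$$
\end{lem}

\begin{proof}
Set $\mu=\MA(\f)$ and $\xi=\max(\chi,\p)$, so that $\xi-\p=(\chi-\p)_+$. Proposition~\ref{prop:local}(i) and (\ref{equ:conc}) give
$$
\int_X(\chi-\p)_+\MA(\chi)=\int_X(\xi-\p)\MA(\xi)\le E(\xi)-E(\p).
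$$
Subtracting the finite quantity $\int(\xi-\p)d\mu$, we bound the left-hand side of the lemma by
$F_\mu(\xi)-F_\mu(\p)\le E^*(\mu)-F_\mu(\p)=J_\f(\p)$.
\end{proof}

\subsection{Construction of a barrier}
In this subsection we fix $\f,\tau\in\cE^1$ with $A+J(\f)\le M$ and $A+J(\tau)\le M$, and we set
$$
\mu=\MA(\f),\qquad\lambda_j=\MA(\tau^{(j)},\f^{(n-j)}),\qquad s=\frac1{8n}.
$$

\begin{prop}\label{prop:barrier}
Let $S$ be a Borel set with $\mu(S)\ge1/2$. There exists $\sigma\in\cE^1$ such that, for $j=1,\dots,n$,
\begin{enumerate}
\item[(i)] $\MA(\sigma^{(j)},\f^{(n-j)})\ge\mu+s^j\lambda_j$ on $X\setminus S$;
\item[(ii)] $\sigma\le\f$ on $X$;
\item[(iii)] $\int_X(\f-\sigma)\,d\lambda_j\lesssim M$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\sup_X\f=\sup_X\tau=0$. Set $m=4(n+1)M$ and
$$
B=S\cap\{\f\ge V_\theta-m\}.
$$
By (\ref{equ:EJ}) and Chebyshev's inequality, $\mu\{\f<V_\theta-m\}\le1/4$. Hence $\mu(X\setminus B)\le3/4$, and there is $b\in[0,1]$ such that
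$$
\nu=\tfrac43\one_{X\setminus B}\,\mu+b\one_B\,\mu
$$
is a probability measure. Since $\nu\le\frac43\mu$, Lemma~\ref{lem:half} shows that every $\p\in\cE^1$ with $\sup_X\p=0$ satisfies
$$
F_\nu(\p)\le-\tfrac13|E(\p)|+\tfrac43\big(A+2n(n+1)E^*(\mu)\big).
$$
As $E^*(\mu)\le nM$, we obtain $E^*(\nu)\lesssim M$. Theorem~\ref{thm:bbgz} thus provides $\rho\in\cE^1$ with $\MA(\rho)=\nu$, $\sup_X\rho=0$ and $J(\rho)\lesssim M$. We define
$$
\sigma=(1-s)\rho+s\tau-m.
$$

Note that $\frac43(1-s)^n\ge\frac43\cdot\frac78=\frac76$. By multilinearity and Proposition~\ref{prop:local}(iii), on $X\setminus B$ we have
\begin{equation}\label{equ:gain}
\MA(\sigma^{(j)},\f^{(n-j)})\ge(1-s)^j\MA(\rho^{(j)},\f^{(n-j)})+s^j\lambda_j\ge(7/6)^{j/n}\mu+s^j\lambda_j.
\end{equation}
This proves (i), because $B\subset S$.

On $B$ we have $\sigma\le V_\theta-m\le\f$, so that $\{\f<\sigma\}\subset X\setminus B$. The case $j=n$ of (\ref{equ:gain}) and the comparison principle yield
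$$
\tfrac76\,\mu\{\f<\sigma\}\le\int_{\{\f<\sigma\}}\MA(\sigma)\le\mu\{\f<\sigma\}.
$$
Thus $\mu\{\f<\sigma\}=0$, and (ii) follows from the domination principle.

Finally $\f-\sigma\le m+(V_\theta-\rho)+(V_\theta-\tau)$, so (iii) follows from Lemma~\ref{lem:mixed}.
\end{proof}

\begin{cor}\label{cor:oneside}
Let $\p\in\cE^1$ satisfy $\mu\{\p\ge\f\}\ge1/2$. For $1\le k\le n$ and $0<\e\le1/2$ we have
$$
\int_X(\f-\p)_+\,d\lambda_k\lesssim\e M+\e^{-k}J_\f(\p).
$$
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:barrier} to $S=\{\p\ge\f\}$, and set $\chi=(1-\e)\f+\e\sigma$. By (i), on $X\setminus S$ we have
$$
\MA(\chi)=\sum_{j=0}^n\binom nj\e^j(1-\e)^{n-j}\MA(\sigma^{(j)},\f^{(n-j)})\ge\mu+(s/2)^n\e^k\lambda_k.
$$
By (ii) we have $\chi\le\f$, so $(\chi-\p)_+$ vanishes on $S$. Lemma~\ref{lem:key} therefore gives
$$
(s/2)^n\e^k\int_X(\chi-\p)_+\,d\lambda_k\le J_\f(\p).
$$
Since $(\f-\p)_+\le(\chi-\p)_++\e(\f-\sigma)$, we conclude by (iii).
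\end{proof}

\subsection{Proof of Theorem B}
Write $I=I(\f,\p)$ and $\xi=(\f+\p)/2$. Adding a constant to $\p$ changes neither $I$ nor $\MA(\xi)$. We temporarily drop the condition $E(\f)=E(\p)$, and choose this constant so that $0$ is a median of $u=\f-\p$ with respect to $\MA(\xi)$. Both $\{\p\ge\xi\}$ and $\{\f\ge\xi\}$ then have $\MA(\xi)$-measure at least $1/2$.

By convexity $A+J(\xi)\le M$. By (\ref{equ:IJ}) and (\ref{equ:quad}), both $J_\xi(\f)$ and $J_\xi(\p)$ are at most $nI/4$. We apply Corollary~\ref{cor:oneside} to the pairs $(\xi,\p)$ and $(\xi,\f)$, and use the identity $|u|=2(\xi-\p)_++2(\xi-\f)_+$. For $1\le k\le n$ and any $\tau\in\cE^1$ with $A+J(\tau)\le M$, this gives
$$
\int_X|u|\,\MA(\tau^{(k)},\xi^{(n-k)})\lesssim\e M+\e^{-k}I,\qquad0<\e\le1/2.
$$
By Lemma~\ref{lem:mixed} we have $I\le CM$ for a dimensional constant $C$. Taking $\e=\frac12(I/CM)^{1/(k+1)}$, or letting $\e\to0$ if $I=0$, we get
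\begin{equation}\label{equ:main}
\int_X|u|\,\MA(\tau^{(k)},\xi^{(n-k)})\lesssim I^{\frac1{k+1}}M^{\frac k{k+1}}.
\end{equation}
Since $\MA(\f)+\MA(\p)\le2^n\MA(\xi)$, the case $k=1$, $\tau=\xi$ yields
\begin{equation}\label{equ:k0}
\int_X|u|\,(\MA(\f)+\MA(\p))\lesssim(IM)^{1/2}.
\end{equation}
By (\ref{equ:conc}) it follows that
$$
|E(\f)-E(\p)|\lesssim(IM)^{1/2}\lesssim I^{\frac1{k+1}}M^{\frac k{k+1}}.
$$
Hence (\ref{equ:main}) and (\ref{equ:k0}) remain valid when we return to the normalization $E(\f)=E(\p)$.

Now let $\tau$ be the average of $\tau_1,\dots,\tau_k$. Then $A+J(\tau)\le M$ and
$$
\langle\Theta\wedge(\theta_\f+\theta_\p)^{n-k}\rangle\le k^k2^{n-k}\MA(\tau^{(k)},\xi^{(n-k)}),
$$
which proves (i).

For minimal singularities we may integrate by parts on $\Omega$ \cite[Theorem 1.14]{BEGZ}. The left-hand side of (ii) is thus equal to
$$
\int_\Omega u\,(\theta_\p-\theta_\f)\wedge\Theta\wedge(\theta_\f+\theta_\p)^{n-1-k}.
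$$
For $k\ge1$ this is at most the left-hand side of (i). For $k=0$, (ii) follows from the classical identity $I=\sum_{j=0}^{n-1}\int_\Omega du\wedge d^cu\wedge\theta_\f^j\wedge\theta_\p^{n-1-j}$. The last assertion is the case $\theta=\omega$, $\tau_i=0$, $k=n-1$.\qed

\subsection{Proof of Theorem A}
Write $T_\mu=\theta_\f$ and $T=\theta_\p$, and set
$$
D=E^*(\mu)-F_\mu(T),\qquad R=A+E^*(\mu),\qquad d=d_1(T,T_\mu).
$$
With the normalization $\sup_X\p=0$, Lemma~\ref{lem:half} gives
$$
F_\mu(\p)\le-\tfrac12|E(\p)|+2n(n+1)R,
$$
hence $J(\p)\le|E(\p)|\lesssim R+D$. We also have $J(\f)\le nR$ and $I(\f,\p)\le(n+1)D$, by Theorem~\ref{thm:bbgz} and (\ref{equ:IJ}). Now normalize by $E(\f)=E(\p)=0$. Then (\ref{equ:d1}) and (\ref{equ:k0}) imply
$$
d^2\lesssim D(R+D).
$$
If $D\le d$, it follows that $d^2\lesssim D(R+d)$. If $D>d$, this last inequality is trivial.\qed

\subsection{A uniform Poincar\'e inequality}
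Assume here that $\theta=\omega$.

\begin{cor}\label{cor:poincare}
For every K\"ahler form $\omega_\f$ and every $f\in C^\infty(X,\R)$ with $\int_Xf\,\omega_\f^n=0$,
$$
\Big(\int_X|f|\,\omega_\f^n\Big)^2\lesssim(A+J(\f))\int_Xdf\wedge d^cf\wedge\omega_\f^{n-1}.
$$
\end{cor}

\begin{proof}
Set $\p_t=\f+tf$. As $t\to0$ we have $J(\p_t)\to J(\f)$ and
$$
I(\f,\p_t)=nt^2\int_Xdf\wedge d^cf\wedge\omega_\f^{n-1}+O(t^3).
$$
Since $\int|f|\,\omega_\f^n\le2\int|f-c|\,\omega_\f^n$ for all $c\in\R$, the result follows from (\ref{equ:k0}).
\end{proof}

Guo, Phong, Song and Sturm \cite{GPSS} obtain stronger inequalities, of Sobolev type, under a bound on the Nash entropy of $\omega_\f^n$. Here only the energy is controlled.

\section{Stability without energy bounds}\label{sec:tv}

Throughout this section $\f,\p\in\PSH(X,\theta)$ are arbitrary, and we write $\mu=\MA(\f)$, $\nu=\MA(\p)$ and $\delta=\delta(\f,\p)$. By Proposition~\ref{prop:global}(i), the mass of $\MA(\max(\f,\p+c))$ does not depend on $c\in\R$, and it is at least $\mu(X)$ and at least $\nu(X)$. In particular $\delta$ is unchanged when a constant is added to $\f$ or $\p$.

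\subsection{An envelope}

\begin{prop}\label{prop:envelope}
Let $0<\e<1$ and $m\ge0$. Let $B$ be a Borel set on which $\p\ge(1-\e)\f+\e(V_\theta-m)$, and assume that
\begin{equation}\label{equ:room}
\mu(X\setminus B)^{1/n}+\delta/\e<\mu(X)^{1/n}.
\end{equation}
Then there is $\rho\in\PSH(X,\theta)$ with $\sup_X\rho=0$ such that $\p\ge(1-\e)\f+\e(\rho-m)$ on $X$.
\end{prop}

\begin{proof}
Set $\p_j=\max(\p,\f-j)$ and $U_j=\{\p>\f-j\}$. By Proposition~\ref{prop:local}(i) we have $\MA(\p_j)=\one_{U_j}\nu+\gamma_j$ for a positive measure $\gamma_j$. The sets $U_j$ increase and cover $\{\p>-\infty\}$, so
$$
\lim_{j\to\infty}\gamma_j(X)=\int_X\MA(\max(\f,\p))-\nu(X).
$$
Consequently
\begin{equation}\label{equ:gamma}
H(\mu,\nu)+\lim_{j\to\infty}\gamma_j(X)^{1/n}\le\delta.
\end{equation}

Define $h_j=\e^{-1}(\p_j-(1-\e)\f)$ where $\f>-\infty$, and $h_j=+\infty$ elsewhere. This function is quasi-continuous and integrable. The $\theta$-psh functions below $h_j$ have integrals bounded above, so they are uniformly bounded above. One of them is $\f-j/\e$. Thus $\rho_j=P(h_j)$ is $\theta$-psh, and Proposition~\ref{prop:global}(i) gives
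\begin{equation}\label{equ:massrho}
\int_X\MA(\rho_j)\ge\mu(X).
\end{equation}
The $\theta$-psh function $\chi_j=(1-\e)\f+\e\rho_j$ satisfies $\chi_j\le\p_j$ almost everywhere, hence everywhere. By Proposition~\ref{prop:global}(iv), $\MA(\rho_j)$ is carried by
$$
K_j=\{\chi_j=\p_j\}\cap\{\f>-\infty\}.
$$
By Proposition~\ref{prop:local}(ii) we have $\MA(\chi_j)\le\nu+\gamma_j$ on $K_j$.

Let $f,g,e,r$ be the densities of $\mu,\nu,\gamma_j,\MA(\rho_j)$ with respect to the sum $\lambda$ of these four measures, which is non-pluripolar. Expanding $\MA(\chi_j)$ and applying Proposition~\ref{prop:local}(iii) to each term, we get
$$
\MA(\chi_j)\ge\big((1-\e)f^{1/n}+\e r^{1/n}\big)^n\lambda.
$$
Hence $(1-\e)f^{1/n}+\e r^{1/n}\le g^{1/n}+e^{1/n}$ holds $\lambda$-a.e.\ on $K_j$. As $r$ vanishes off $K_j$, we obtain
$$
r^{1/n}\le f^{1/n}+\e^{-1}\big(|g^{1/n}-f^{1/n}|+e^{1/n}\big)\quad\lambda\text{-a.e. on }X.
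$$
Minkowski's inequality on $X\setminus B$ now yields
$$
\Big(\int_{X\setminus B}\MA(\rho_j)\Big)^{1/n}\le\mu(X\setminus B)^{1/n}+\e^{-1}\big(H(\mu,\nu)+\gamma_j(X)^{1/n}\big).
$$
For large $j$ the right-hand side is less than $\mu(X)^{1/n}$, by (\ref{equ:room}) and (\ref{equ:gamma}). In view of (\ref{equ:massrho}), $\MA(\rho_j)$ must then charge $B$. So there is a point of $B\cap K_j$, and at this point
$$
(1-\e)\f+\e\rho_j=\p_j\ge\p\ge(1-\e)\f+\e(V_\theta-m).
$$
Both $\f$ and $V_\theta$ are finite there, hence $\sup_X\rho_j=\sup_X(\rho_j-V_\theta)\ge-m$.

The sequence $\rho_j$ is non-increasing. It therefore converges to some $\rho_\infty\in\PSH(X,\theta)$ with $\sup_X\rho_\infty\ge-m$, and $(1-\e)\f+\e\rho_\infty\le\p$. The function $\rho=\rho_\infty-\sup_X\rho_\infty$ has the required properties.
\end{proof}

\subsection{The pointwise estimate}

\begin{thm}\label{thm:pointwise}
Let $\f,\p,a,m$ be as in Theorem C. There is $c\in\R$ with the following property. For each $\e$ such that $8na^{-1/n}\delta<\e\le1/2$, there exist $\rho_1,\rho_2\in\PSH(X,\theta)$ with $\sup_X\rho_i=0$ and
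$$
\p+c\ge(1-\e)\f+\e(\rho_1-m),\qquad\f\ge(1-\e)(\p+c)+\e(\rho_2-m).
$$
In particular, outside a pluripolar set,
\begin{equation}\label{equ:pointwise}
|\f-\p-c|\le2\e\,(m-\rho_1-\rho_2).
\end{equation}
\end{thm}

\begin{proof}
Set $G=\{\f\ge V_\theta-m\}$, and let $c$ be a median of $\f-\p$ with respect to $\one_G\,\mu$. Replacing $\p$ by $\p+c$, we may assume that $c=0$. Each of the sets
$$
B_1=G\cap\{\p\ge\f\},\qquad B_2=G\cap\{\f\ge\p\}
$$
has $\mu$-measure at least $a/4$. Since $(3/4)^{1/n}\le1-1/(4n)$, the assumption on $\e$ gives
\begin{equation}\label{equ:room2}
\mu(X\setminus B_i)^{1/n}+2\delta/\e<a^{1/n},\qquad i=1,2.
\end{equation}
On $B_1$ we have $\p\ge\f\ge(1-\e)\f+\e(V_\theta-m)$, so Proposition~\ref{prop:envelope} provides $\rho_1$.

On $B_2$ we have $\f\ge(1-\e)\p+\e(V_\theta-m)$. By Minkowski's inequality, $|\mu(Y)^{1/n}-\nu(Y)^{1/n}|\le\delta$ for every Borel set $Y$. As $2\delta\le\delta/\e$, we deduce from (\ref{equ:room2}) that
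$$
\nu(X\setminus B_2)^{1/n}+\delta/\e<a^{1/n}-\delta\le\nu(X)^{1/n}.
$$
Proposition~\ref{prop:envelope}, with $\f$ and $\p$ interchanged, provides $\rho_2$.

Since $\f\le0$, the two inequalities imply $\f-\p\le\e(m-\rho_1)$ and $(1-\e)(\p-\f)\le\e(m-\rho_2)$. This gives (\ref{equ:pointwise}).
\end{proof}

\subsection{Proof of Theorem C}
Set $\e_0=8na^{-1/n}\delta$, and recall that sup-normalized $\theta$-psh functions are bounded in $L^p$. If $\e_0\ge1/2$, the estimate therefore holds with $c=-\sup_X\p$. Otherwise we take $L^p$-norms in (\ref{equ:pointwise}) and let $\e$ decrease to $\e_0$.

For probability measures we have $a=1$ and $\delta=H(\mu,\nu)\le\|\mu-\nu\|^{1/n}$. A finite $m$ exists because $\mu$ is non-pluripolar. Finally, as $\f_\mu-\f_\nu$ has mean zero, its $L^p$-norm is at most twice its $L^p$-distance to the constants.\qed

\begin{rem}
By the Chern-Levine-Nirenberg inequality, (\ref{equ:pointwise}) can also be integrated against $(\omega+dd^cw)^n$, uniformly over $\omega$-psh functions with $0\le w\le1$. So the bound of Theorem C holds, modulo constants, for the square of the capacity distance used in \cite{DV22}.
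\end{rem}

\section{Extremal examples}\label{sec:ex}

\subsection{A local model}
Let $\B_r\subset\C^n$ be the ball of radius $r$ and set $\beta=dd^c|z|^2$.

\begin{lem}\label{lem:model}
There exist $\phi\in\PSH(X,\theta)$ with minimal singularities, a coordinate ball $\B_3\Subset\Omega$ and $\kappa>0$ such that $\theta_\phi=\kappa\beta$ on $\B_3$.
\end{lem}

\begin{proof}
As the class is big, it contains a K\"ahler current $\theta+dd^c\phi_+$ that is smooth near some point $x\in\Omega$. For $C$ large, $\phi_0=\max(\phi_+,V_\theta-C)$ has minimal singularities and equals $\phi_+$ near $x$. In suitable coordinates centered at $x$ we can write $\theta_{\phi_0}=dd^c(|z|^2+r)$, with $r$ smooth and $r=O(|z|^3)$. Let $\zeta$ be a cut-off function equal to $1$ near $0$. The $C^2$-norm of $\zeta(z/t)r$ is $O(t)$, so $\phi=\phi_0-\zeta(z/t)r$ is $\theta$-psh for small $t$. It satisfies $\theta_\phi=\beta$ near $x$, and it remains to dilate the coordinates.
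\end{proof}

Let $w$ be a bounded psh function on $\B_3$ that equals $|z|^2$ outside $\B_2$. Then $\widehat w=\phi+\kappa(w-|z|^2)$, extended by $\phi$, is $\theta$-psh, and $\theta_{\widehat w}=\kappa\,dd^cw$ on $\B_3$. In the examples below $w$ stays uniformly bounded, hence so do $\widehat w-V_\theta$ and $J(\widehat w)$.

\subsection{Proof of Theorem D}
We always take $\tau_i=\phi$, and we fix a non-zero $\eta\in C_c^\infty(\B_{1/2},\R)$. The parameter $\e$ tends to $0$, and $c_0$ denotes various positive constants independent of $\e$.

\subsubsection{Theorem A}
Take $\f=\phi$, $\mu=\MA(\phi)$ and $\p=\phi+\e\eta$. Then $E^*(\mu)-F_\mu(\p)\le I(\f,\p)=O(\e^2)$. On the other hand $d_1(\theta_\f,\theta_\p)\ge c_0\e$ by (\ref{equ:d1}), as $\eta$ is not constant on $\B_1$. So the exponent $2$ cannot be lowered.

\subsubsection{Theorem B for $k=n$, and Theorem C}
Set
$$
w_\e=\max\big(|z|^2,\,1+\e(|z|^2-1)\big),\qquad\f=\widehat{w_0},\qquad\p=\widehat{w_\e}.
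$$
The measure $(dd^cw_\e)^n$ equals $\e^n\beta^n$ on $\B_1$ and $\beta^n$ outside $\overline\B_1$. Its restriction to the unit sphere is unitarily invariant, and has mass $(1-\e^n)\int_{\B_1}\beta^n$ by Stokes' theorem. Since $u=\f-\p=\kappa\e(1-|z|^2)_+$, we get
$$
\|\MA(\f)-\MA(\p)\|=O(\e^n),\qquad I(\f,\p)=O(\e^{n+1}),\qquad\inf_c\int_{\B_1}|u-c|\,\beta^n\ge c_0\e.
$$
This settles both cases. Note that $\mu=\MA(\f)$ does not depend on $\e$.

\subsubsection{Theorem B for $1\le k\le n-1$}
Write $z=(z',z'')\in\C^{n-k}\times\C^k$, and set
$$
q=2+\tfrac12|z'|^2+\e|z''|^2,\qquad w=\max(q,|z|^2),\qquad v=b\,\e\,\eta(z)\cos\big(\e^{-1/2}\operatorname{Re}z_1\big).
$$
For $\e\le1/2$ we have $w=q$ on $\B_1$ and $w=|z|^2$ outside $\B_2$. The entry $v_{i\bar j}$ of the complex Hessian is $O(b)$ if $i=j=1$, is $O(b\sqrt\e)$ if exactly one index equals $1$, and is $O(b\e)$ otherwise. For a small fixed $b>0$ we thus have
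$$
\pm dd^cv\le Cb\,(dd^c|z_1|^2+\e\beta)\le\tfrac12dd^cq.
$$
We may therefore take $\f=\widehat w$ and $\p=\widehat{w+v}$, so that $u=-\kappa v$. Both $\MA(\f)$ and $\MA(\p)$ have mass $O(\e^k)$ on $\B_1$, and $|u|=O(\e)$. Hence $I(\f,\p)=O(\e^{k+1})$.

On $\B_1$ we have $\Theta=\kappa^k\beta^k$ and $\theta_\f+\theta_\p\ge\frac\kappa2dd^c|z'|^2$. It follows that, on this ball,
\begin{gather*}
\Theta\wedge(\theta_\f+\theta_\p)^{n-k}\ge c_0\beta^n,\\
du\wedge d^cu\wedge\Theta\wedge(\theta_\f+\theta_\p)^{n-1-k}\ge c_0|\partial v/\partial z_1|^2\beta^n.
\end{gather*}
Averaging the oscillating factor gives $\int|v|\,\beta^n\ge c_0\e$ and $\int|\partial v/\partial z_1|^2\beta^n\ge c_0\e$. As $v$ vanishes on $\B_1\setminus\B_{1/2}$, we also have $\inf_c\int_{\B_1}|v-c|\,\beta^n\ge c_0\e$. The left-hand sides of (i) and (ii) are thus at least $c_0\e$, whatever the normalization of $\p$. So the exponent $1/(k+1)$ cannot be increased.\qed

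\subsection{Dependence on the measure in Theorem C}
Let $X=\PP^1\times\PP^1$ and $x_i=\log|z_i|$. Up to normalization of the volume, the convex functions
\begin{align*}
f_N&=\max(x_1,-N)+\max(x_2,0),\\
g_N&=\max\big(-N,\ x_2-N,\ x_1,\ x_1+x_2-1,\ (1-\tfrac1N)x_1+x_2-1\big)
\end{align*}
define currents with bounded potentials in $c_1(\mathcal O(1,1))$, for $N\ge2$. Their normalized Monge-Amp\`ere measures are torus-invariant, and the mass of the torus over a point $x\in\R^2$ is the area of the subdifferential at $x$. For $f_N$ all the mass lies over $(-N,0)$. For $g_N$, mass $1-\frac1{2N}$ lies over $(-N,0)$ and mass $\frac1{2N}$ lies over $(0,1)$. The two measures are thus at distance $1/N$ in total variation. However
$$
f_N\to x_1+\max(x_2,0),\qquad g_N\to x_1+\max(x_2-1,0),
$$
and these limits do not differ by a constant. Hence $\mu\mapsto\f_\mu$ is not uniformly continuous, and the constant $C_{\mu,p}$ has to depend on $\mu$.

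\begin{thebibliography}{PSWZ26}

\bibitem[Ber21]{Ber21} R.~Berman, \emph{Convergence rates for discretized Monge-Amp\`ere equations and quantitative stability of optimal transport}, Found. Comput. Math. 21 (2021).

\bibitem[BBEGZ]{BBEGZ} R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[BBGZ]{BBGZ} R.~Berman, S.~Boucksom, V.~Guedj, A.~Zeriahi, \emph{A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. IH\'ES 117 (2013). Numbering refers to the July 2009 version, arXiv:0907.4490.

\bibitem[B\l o03]{Blo03} Z.~B\l ocki, \emph{Uniqueness and stability for the complex Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).

\bibitem[BEGZ]{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

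\bibitem[BJ23]{BJ23} S.~Boucksom, M.~Jonsson, \emph{Measures of finite energy in pluripotential theory: a synthetic approach}, arXiv:2307.01697.

\bibitem[DZZ26]{DZZ26} Q.-T.~Dang, L.~Zhang, B.~Zhou, \emph{Uniqueness and stability of Monge-Amp\`ere potentials in big cohomology classes}, arXiv:2609.00810.

\bibitem[Dar15]{Dar15} T.~Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).

\bibitem[DDL18a]{DDL18a} T.~Darvas, E.~Di Nezza, C.~H.~Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE 11 (2018).

\bibitem[DDL18b]{DDL18b} T.~Darvas, E.~Di Nezza, C.~H.~Lu, \emph{$L^1$ metric geometry of big cohomology classes}, Ann. Inst. Fourier 68 (2018).

\bibitem[DDL21]{DDL21} T.~Darvas, E.~Di Nezza, C.~H.~Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. 771 (2021).

\bibitem[DDL25]{DDL25} T.~Darvas, E.~Di Nezza, C.~H.~Lu, \emph{Relative pluripotential theory on compact K\"ahler manifolds}, Pure Appl. Math. Q. 21 (2025); arXiv:2303.11584. Numbering refers to the journal version.

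\bibitem[DM23]{DM23} A.~Delalande, Q.~M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J. 172 (2023).

\bibitem[Din09a]{Din09a} S.~Dinew, \emph{An inequality for mixed Monge-Amp\`ere measures}, Math. Z. 262 (2009).

\bibitem[Din09b]{Din09b} S.~Dinew, \emph{Uniqueness in $\mathcal E(X,\omega)$}, J. Funct. Anal. 256 (2009).

\bibitem[DZ10]{DZ10} S.~Dinew, Z.~Zhang, \emph{On stability and continuity of bounded solutions of degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Adv. Math. 225 (2010).

\bibitem[DV22]{DV22} H.-S.~Do, D.-V.~Vu, \emph{Quantitative stability for the complex Monge-Amp\`ere equations}, arXiv:2209.00248.

\bibitem[DV25]{DV25} H.-S.~Do, D.-V.~Vu, \emph{Quantitative stability for complex Monge-Amp\`ere equations, I}, Anal. PDE 18 (2025), 1271--1308.

\bibitem[GLZ18]{GLZ18} V.~Guedj, C.~H.~Lu, A.~Zeriahi, \emph{Stability of solutions to complex Monge-Amp\`ere flows}, Ann. Inst. Fourier 68 (2018).

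\bibitem[GZ07]{GZ07} V.~Guedj, A.~Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007).

\bibitem[GZ12]{GZ12} V.~Guedj, A.~Zeriahi, \emph{Stability of solutions to complex Monge-Amp\`ere equations in big cohomology classes}, Math. Res. Lett. 19 (2012).

\bibitem[GPSS]{GPSS} B.~Guo, D.~H.~Phong, J.~Song, J.~Sturm, \emph{Sobolev inequalities on K\"ahler spaces}, arXiv:2311.00221.

\bibitem[Ko\l 03]{Kol03} S.~Ko\l odziej, \emph{The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).

\bibitem[PSWZ26]{PSWZ26} K.~Pang, H.~Sun, Z.~Wang, X.~Zhou, \emph{Capacity stability of complex Monge-Amp\`ere equations with moving prescribed singularities}, arXiv:2607.12797.

\bibitem[WN19]{WN19} D.~Witt Nystr\"om, \emph{Monotonicity of non-pluripolar Monge-Amp\`ere masses}, Indiana Univ. Math. J. 68 (2019).

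\end{thebibliography}
\end{document}
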